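\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Sharp conditions for optimal mechanisms with simple menus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the size of the revenue-optimal menu for one additive buyer and two items, in terms of the power rates $xf_i'(x)/f_i(x)$ of the value densities. Wang and Tang showed that the optimal menu is monotone when the power rates sum to at most $-3$. When they sum to at least $-3$, they showed that 4 menu items suffice for constant power rates, and 6 for identical items with nondecreasing power rate.

In the first case we prove that 3 menu items suffice, even for correlated values. In the second case we prove that 4 suffice for all nondecreasing power rates, provided that the items are regular or identical. Both bounds are tight. We also determine how low a nondecreasing power rate may be. Four menu items suffice if both power rates are at least $-1$, or if the items are identical with power rate at least $-3/2$. Below either threshold, by any margin, every optimal mechanism may need a continuum of menu items.
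\end{abstract}

\section{Introduction}

A seller with one item does best by posting a price \citep{Myerson}. With two items and an additive buyer, the optimal mechanism may offer infinitely many lotteries \citep{DDT}, and it does so for generic distributions \citep{LNP}. It is therefore of interest to know which distributions admit a small optimal menu.

Several classes are known. \citet{MV} use increasing density elasticities to prove that a price schedule is optimal on $[0,1]^2$. \citet{Pavlov} shows that, under the hazard condition of \citet{MM}, a buyer who gets anything gets one item with certainty. \citet{GK} give closed forms on $[0,1]^2$ when certain threshold curves are concave. \citet{TSN} solve the uniform distribution on every rectangle, and \citet{T26} treats nondecreasing densities when a lowest value is large.

The work closest to ours is \citet{WT}. Its hypotheses concern the \emph{power rates} $PR_i(x)=xf_i'(x)/f_i(x)$ of two independent values. We strengthen its main results for the additive buyer and find where they stop. Menu sizes always include the null item.

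\begin{itemize}
\item Part I (Section~\ref{sec:one}). If $PR_1+PR_2\le-3$, Wang and Tang prove that the optimal menu is monotone, with no bound on its size. We show that \emph{3 menu items} suffice: the null item, one lottery and the bundle. Independence is not needed.
\item Part II (Section~\ref{sec:two}). If $PR_1+PR_2\ge-3$, they obtain 4 menu items for constant power rates, and 6 for identical items with nondecreasing power rate. We obtain \emph{4 menu items} in each of the following cases.
\begin{enumerate}
\item The power rates are nondecreasing and the items satisfy a condition weaker than Myerson regularity. The items may differ and may have any compact supports.
\item The items are identical with nondecreasing power rate. Regularity is not needed.
\item The items are regular or identical, the sum exceeds $-3$, and the threshold curves of \citet{GK} are convex. This covers a power-law density for which they obtain only a near-optimal mechanism.
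\end{enumerate}
\item Part III (Section~\ref{sec:three}). The natural conjecture is that nondecreasing power rates alone guarantee a small menu. We disprove it twice.
\begin{enumerate}
\item For non-identical items, a continuum may be needed as soon as one power rate dips below $-1$, although $PR_1+PR_2>-3$.
\item For identical items, a continuum may be needed as soon as the power rate dips below $-3/2$.
\end{enumerate}
By Part II, neither threshold can be improved.
\end{itemize}

Several ideas come from earlier work. Part I begins with Wang and Tang's maximal extension of the utility from two edges. It then counts capacity constraints, as \citet{YD} do to show that the best \emph{searchable} menu for $n$ goods has at most $n$ priced tiers. We connect the two by showing that the maximal extension is a mixture of hinge functions. Part II uses Pavlov's reduction and Wang and Tang's replacement of a boundary utility by a chord. Its new ingredient is Lemma~\ref{lem:interface}, which controls the boundary between the two families of lotteries. Part III verifies optimality region by region, in the manner of \citet{MV} and \citet{DDT}.

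\section{The setting}

The buyer's type $z=(x,y)$ lies in $V=[a_1,b_1]\times[a_2,b_2]$, where $0\le a_i<b_i<\infty$. Its density is $f(x,y)=f_1(x)f_2(y)$, and each $f_i$ is positive, continuous and piecewise $C^1$. Statements about $PR_i$ refer to the points where it is defined. We write
\[
S_i(t)=\int_t^{b_i}f_i,\qquad H_i(t)=\frac{tf_i(t)}{S_i(t)}.
\]

A menu item $(q_1,q_2,t)$, with $q\in[0,1]^2$, gives the buyer utility $q\cdot z-t$. The utility functions of incentive compatible, individually rational mechanisms form the set $\U$ of convex functions $u:V\to[0,\infty)$ that are nondecreasing and 1-Lipschitz in each variable. The allocation is $\nabla u$ almost everywhere, so the revenue is
\[
R(u)=\int_V(z\cdot\nabla u-u)f
\]
(see \citealp{HN}). We say that $u$ has \emph{at most $m$ menu items} if it is the maximum of $0$ and $m-1$ functions $q\cdot z-t$ with $q\in[0,1]^2$. If $u$ is strictly convex along a segment, every mechanism inducing $u$ has a continuum of menu items.

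\section{Revenue as a signed measure}

Let $\triangle=3f+z\cdot\nabla f=(3+PR_1+PR_2)f$. As in \citet{MV} and \citet{WT}, the divergence theorem gives
\begin{equation}\label{eq:mu}
R(u)=\int_V u\,d\mu .
\end{equation}
Here $\mu$ has density $-\triangle$ inside $V$. Its densities on the top, right, bottom and left edges are $b_2f$, $b_1f$, $-a_2f$ and $-a_1f$. The first two conditions are those of Wang and Tang.
\[
\textbf{Condition 1: }\ \triangle\le0\text{ on }V.\qquad\qquad\textbf{Condition 2: }\ \triangle\ge0\text{ on }V.
\]

Integration by parts gives two formulas. For $a_1<x<b_1$ and $a_2<y<b_2$,
\begin{equation}\label{eq:quad}
\mu([x,b_1]\times[y,b_2])=S_1(x)S_2(y)\,\big(H_1(x)+H_2(y)-1\big).
\end{equation}
The part of the column above $x$ that lies at height $y$ or more carries mass $f_1(x)n(x,y)\,dx$, where
\begin{equation}\label{eq:col}
n(x,y)=\begin{cases}yf_2(y)-(2+PR_1(x))S_2(y),&a_2<y\le b_2,\\ -(2+PR_1(x)),&y\le a_2.\end{cases}
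\end{equation}
For $y>a_2$ we have $\partial_yn=\triangle/f_1$. Thus $n$ is nondecreasing in $y$ under Condition 2. It is nonincreasing in $x$ when $PR_1$ is nondecreasing.

We break ties by perturbing the objective.

\begin{lemma}\label{lem:tie}
Let $L$ be a continuous linear functional on $C(V)$. For small $\eps\ge0$, the functional $R+\eps L$ attains its maximum on $\U$, and every maximizer vanishes at $(a_1,a_2)$. If for all small $\eps>0$ some maximizer has at most $m$ menu items, then a limit of these menus is optimal for $R$.
\end{lemma}
\begin{proof}
Since $R(1)=-1$, subtracting a positive constant increases $R+\eps L$. So we may restrict to the compact set $\{u\in\U:u(a_1,a_2)=0\}$, on which $R$ is continuous by \eqref{eq:mu}. Prices can be taken in $[0,b_1+b_2]$, so a subsequence of the menus converges.
\end{proof}

\section{Part I: three menu items}\label{sec:one}

In this section $f$ may be any positive Lipschitz joint density.

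\begin{theorem}\label{thm:three}
Under Condition 1, there is an optimal menu of the form $(0,0,0)$, $(q_1,q_2,t)$, $(1,1,p)$.
\end{theorem}

The bound is tight. Take $f_1\propto x^{-3}$ on $[1,1.1]$ and $f_2$ uniform on $[0,1]$. Separate sale earns at least $5/4$. A single non-null menu item earns no more than the best bundle price, which yields at most $1.1$.

\begin{proof}
By Lemma~\ref{lem:tie}, it suffices to treat $R_\eps(u)=R(u)+\eps\int_Vu$ for small $\eps>0$. Use coordinates $Z=(X,Y)=z-(a_1,a_2)$, and let $T$ be the longer side length of $V$.

\emph{Step 1: the maximal extension.} Let $u$ be any maximizer. For $s\ge0$ put
\[
q_1(s)=\min\Big\{1,\ \inf_{X>0}\frac{u(X,0)+s}{X}\Big\},\qquad
q_2(s)=\min\Big\{1,\ \inf_{Y>0}\frac{u(0,Y)+s}{Y}\Big\}.
\]
Each $q_i$ is an infimum of nondecreasing affine functions of $s$. It is therefore concave, nondecreasing and continuous, and it equals 1 for $s\ge T$. Define
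\[
u^*(Z)=\max_{0\le s\le T}\{q(s)\cdot Z-s\}.
\]
Then $u^*\in\U$, and $u^*\le u$ on the left and bottom edges. A supporting plane of $u$ at an interior point has the form $q\cdot Z-s$ with $s\ge0$ and $q\le q(s)$. Hence $u^*\ge u$ on $V$. Off the left and bottom edges $\mu$ is nonnegative, so $R_\eps(u^*)>R_\eps(u)$ unless $u^*=u$. Thus $u=u^*$.

This has two consequences. First, $q(s)\cdot Z-s$ is concave in $s$, so
\begin{equation}\label{eq:hinge}
u(Z)=q(0)\cdot Z+\int_0^T\big(q'(s)\cdot Z-1\big)_+\,ds .
\end{equation}
Second, let $Z$ be interior. The maximizing values of $s$ form an interval on which $Xq_1(s)+Yq_2(s)$ is affine. Both $q_i$ are concave and $X,Y>0$, so both are affine on that interval. Hence
\begin{equation}\label{eq:seg}
\text{the subdifferential of a maximizer at an interior point is a point or a segment.}
\end{equation}

\emph{Step 2: two hinges suffice.} For $(\theta,\tau)\in[0,1]\times[0,T]$ let $h_{\theta,\tau}=(\theta X+(1-\theta)Y-\tau)_+$. Thresholds above $T$ give the zero function, as $\tau=T$ does. So \eqref{eq:hinge} and $q(T)=(1,1)$ show that $u=2\int h_{\theta,\tau}\,d\pi$ for a probability measure $\pi$ with $\int\theta\,d\pi=\frac12$. Conversely, every such $\pi$ gives a member of $\U$.

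It follows that $(\frac12,\frac12R_\eps(u))$ is the highest point with first coordinate $\frac12$ in the convex hull of the compact planar set $\{(\theta,R_\eps(h_{\theta,\tau}))\}$. It lies on the boundary of the hull, so it is a convex combination of two points of the set. We obtain a maximizer
\[
w=A_++A'_+=\max\{0,A,A',A+A'\}.
\]
Here $A$ and $A'$ are affine, nondecreasing and nonpositive at $Z=0$, and their gradients sum to $(1,1)$.

\emph{Step 3: the hinges do not cross.} Suppose $(A,A')$ takes all four strict sign patterns inside $V$. By convexity it vanishes at an interior point, and the two gradients are linearly independent. The subdifferential of $w$ at that point is a parallelogram, contradicting \eqref{eq:seg}. So some pattern is missing.

If $(-,-)$ is missing, one of the two functions vanishes at $Z=0$ and so is nonnegative on $V$. If $(+,+)$ is missing, one of them is nonpositive at the top corner and so on all of $V$. In every case a mixed pattern is missing, say $(+,-)$. Then $w=\max\{0,A',A+A'\}$, which is a menu of the required form.
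\end{proof}

\section{Part II: four menu items}\label{sec:two}

We now assume Condition 2. For non-identical items we also use a weak form of regularity.
\[
\textbf{Condition 3: }\ \min\{H_i,1\}\text{ is nondecreasing for }i=1,2.
\]
It holds for an item in each of three cases.
\begin{itemize}
\item The item is Myerson regular. The virtual value $x(1-1/H_i)$ is then nondecreasing. So $H_i$ is nondecreasing while it is below 1, and it never returns below 1.
\item $PR_i\ge-1$. Then $xf_i(x)$ is nondecreasing.
\item $PR_i$ is a constant $r$. Then $1/H_i(x)=\int_1^{b_i/x}t^r\,dt$.
\end{itemize}

\subsection{Pavlov's reduction and two lemmas on columns}

For small $\eps\ge0$ we maximize
\[
R_\eps(u)=R(u)+\eps\int x\,[u(b_1,b_2)-u(x,b_2)]f_1(x)\,dx+\eps\int y\,[u(b_1,b_2)-u(b_1,y)]f_2(y)\,dy .
\]
Its measure $\mu_\eps$ is positive on the top and right edges and nonpositive elsewhere. On the quadrants in \eqref{eq:quad} it is at least $\mu$.

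Take a maximizer $u$. If $f_1=f_2$, average it with its reflection so that it is symmetric. Put $\varphi(x)=b_2-u(x,b_2)$ and $\psi(y)=b_1-u(b_1,y)$. The function $\max\{0,y-\varphi(x),x-\psi(y)\}$ belongs to $\U$, is at most $u$, and equals $u$ on the top and right edges. It is therefore also a maximizer. This is Pavlov's reduction, and from now on
\[
u=\max\{0,\ y-\varphi(x),\ x-\psi(y)\}.
\]

The functions $\varphi$ and $\psi$ are concave with slopes in $[-1,0]$. Both $x+\varphi(x)$ and $y+\psi(y)$ increase strictly until they reach the bundle price $p=b_1+b_2-u(b_1,b_2)$, and then stay constant. Let $k$ be the first point at which $x+\varphi(x)=p$. For $a_1<x<k$ let
\[
\chi(x)=\min\{y\in[a_2,b_2]:y+\psi(y)\ge x+\varphi(x)\}.
\]
The term $y-\varphi(x)$ attains the maximum defining $u$ exactly when $y\ge\max\{\varphi(x),\chi(x)\}$.

Call $x$ an \emph{interface column} if $\chi(x)>\max\{\varphi(x),a_2\}$. In such a column the two families of lotteries meet. Since $\chi$ is nondecreasing and $\varphi$ is nonincreasing, the interface columns form an interval with endpoints $x_M$ and $k$. We put $x_M=k$ if there are none. Define
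\[
m(x)=\begin{cases}n(x,\varphi(x))-\eps x,&a_1<x<x_M,\\ n(x,\chi(x))-\eps x,&x_M<x<k.\end{cases}
\]

\begin{lemma}\label{lem:interface}
Assume Condition 3 or $f_1=f_2$. Then $n(x,\chi(x))\le0$ on interface columns. The inequality is strict if $\triangle>0$.
\end{lemma}

\begin{lemma}\label{lem:foc}
Let $\hat\varphi$ be concave with slopes in $[-1,0]$. Suppose $\hat\varphi=\varphi$ on $[k,b_1]$ and $\hat\varphi(a_1)\ge\varphi(a_1)$. Then
\[
\int_{a_1}^k(\varphi-\hat\varphi)\,\hat m\,f_1\,dx\le0 .
\]
Here $\hat m=m$, except that $n(x,a_2)$ is replaced by its right limit $n(x,a_2+)$ on columns $x<x_M$ with $\varphi(x)=a_2<\hat\varphi(x)$.
\end{lemma}

These lemmas and the two theorems below are proved in Appendix~\ref{app:two}.

\subsection{Nondecreasing power rates}
\[
\textbf{Condition 4: }\ PR_1\text{ and }PR_2\text{ are nondecreasing.}
\]

\begin{theorem}\label{thm:four}
Assume Conditions 2 and 4, and either Condition 3 or $f_1=f_2$. Then there is an optimal menu of the form
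\[
(0,0,0),\quad(\alpha,1,t_1),\quad(1,\beta,t_2),\quad(1,1,p).
\]
\end{theorem}

The uniform distribution on $[0,1]^2$ needs all four menu items \citep{MV}. The direction of monotonicity matters. For the density proportional to $e^{-x}$ on $[0,1]$, the power rate decreases and the optimal mechanism of \citet{GK} has a continuum of lotteries.

\begin{corollary}\label{cor:four}
Four menu items suffice in each of the following cases:
\begin{enumerate}
\item both power rates are nondecreasing and at least $-1$;
\item the items are identical, with power rate nondecreasing and at least $-3/2$;
\item both power rates are constant, whatever their values.
\end{enumerate}
\end{corollary}
\begin{proof}
The first two cases satisfy the hypotheses of Theorem~\ref{thm:four}. In the third, $\triangle$ has one sign, so Theorem~\ref{thm:three} or Theorem~\ref{thm:four} applies.
\end{proof}

\subsection{Convex threshold curves}

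The same lemmas handle some decreasing power rates. Let $j$ denote the item other than $i$.

\medskip\noindent\textbf{Condition 5:} $\triangle>0$, and for $i=1,2$ there is a convex function $s_i:[a_i,b_i]\to(a_j,b_j)$ with $H_j(s_i(t))=2+PR_i(t)$.
\medskip

These are the curves that \citet{GK} require to be concave.

\begin{theorem}\label{thm:convex}
Assume Condition 5, and either Condition 3 or $f_1=f_2$. Then the conclusion of Theorem~\ref{thm:four} holds.
\end{theorem}

For example, let $f_1=f_2\propto(1+x)^{-2}$ on $[0,1]$. Then $H_i(y)=2y/(1-y^2)$ and $2+PR_i(x)=2/(1+x)$. The curve $s_i(x)=\frac12\big(\sqrt{(1+x)^2+4}-1-x\big)$ is convex, so four menu items are exactly optimal.

\section{Part III: the thresholds are sharp}\label{sec:three}

Neither constant in Corollary~\ref{cor:four} can be lowered, even if we ask only for a finite menu.

\begin{theorem}\label{thm:exA}
For every $\eta>0$ there are $C^1$ densities with nondecreasing power rates $PR_1\ge-1-\eta$ and $PR_2\ge0$ for which every optimal mechanism has a continuum of menu items.
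\end{theorem}

\begin{theorem}\label{thm:exB}
For every $\eta>0$ there are two identical items with nondecreasing power rate at least $-3/2-\eta$ for which every optimal mechanism has a continuum of menu items.
\end{theorem}

For small $\eta$, the first example satisfies Conditions 2 and 4, so Condition 3 cannot be dropped for non-identical items. The second shows that Condition 2 cannot be dropped for identical items. The proofs are in Appendix~\ref{app:three}.

The two continua arise in different ways. In the first example, the interface follows a curve along which $n=0$. In the second, $\mu$ is positive at some types who are served, and the seller offers them lotteries $(\theta,\theta)$ for a range of $\theta$.

The power rate in Theorem~\ref{thm:exB} has one jump. For any $N$, smoothing the jump gives a $C^1$ example that needs more than $N$ menu items. Indeed, the optimal revenue and the best revenue with $N$ menu items are both attained, and both are continuous in $f\in L^1$.

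One case remains open. We do not know whether four menu items suffice for regular items with nondecreasing power rates when $\triangle$ changes sign.

\begin{thebibliography}{99}\small
\bibitem[Daskalakis et~al.(2017)]{DDT} C.~Daskalakis, A.~Deckelbaum and C.~Tzamos. Strong duality for a multiple-good monopolist. \emph{Econometrica} 85, 2017.
\bibitem[Giannakopoulos and Koutsoupias(2015)]{GK} Y.~Giannakopoulos and E.~Koutsoupias. Selling two goods optimally. arXiv:1510.03399, 2015.
\bibitem[Hart and Nisan(2017)]{HN} S.~Hart and N.~Nisan. Approximate revenue maximization with multiple items. \emph{J. Econ. Theory} 172, 2017.
\bibitem[Lahr et~al.(2026)]{LNP} P.~Lahr, A.~Niemeyer and M.~Pycia. Complex menus in discriminatory pricing. arXiv:2611.07128, 2026.
\bibitem[Manelli and Vincent(2006)]{MV} A.~Manelli and D.~Vincent. Bundling as an optimal selling mechanism for a multiple-good monopolist. \emph{J. Econ. Theory} 127, 2006.
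\bibitem[McAfee and McMillan(1988)]{MM} R.~P. McAfee and J.~McMillan. Multidimensional incentive compatibility and mechanism design. \emph{J. Econ. Theory} 46, 1988.
\bibitem[Myerson(1981)]{Myerson} R.~Myerson. Optimal auction design. \emph{Math. Oper. Res.} 6, 1981.
\bibitem[Pavlov(2011)]{Pavlov} G.~Pavlov. Optimal mechanism for selling two goods; and A property of solutions to linear monopoly problems. \emph{B.E. J. Theor. Econ.} 11(1), Articles 3 and 4, 2011.
\bibitem[Thirumulanathan(2026)]{T26} D.~Thirumulanathan. On deterministic optimal mechanisms in a two-item setting for distributions with nondecreasing density. arXiv:2608.22371, 2026.
\bibitem[Thirumulanathan et~al.(2016)]{TSN} D.~Thirumulanathan, R.~Sundaresan and Y.~Narahari. Optimal mechanisms for selling two items to a single buyer having uniformly distributed valuations. arXiv:1610.06718, 2016.
\bibitem[Wang and Tang(2013)]{WT} Z.~Wang and P.~Tang. Optimal mechanisms with simple menus. arXiv:1311.5966, 2013. Journal version in \emph{J. Math. Econ.} 69, 2017.
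\bibitem[Yang and Dworczak(2026)]{YD} F.~Yang and P.~Dworczak. Searchable menus. arXiv:2608.17446, 2026.
\end{thebibliography}

\appendix
\section{Appendix: Proofs of Section~\ref{sec:two}}\label{app:two}

\begin{proof}[Proof of Lemma~\ref{lem:interface}]
Let
\[
w=x+y-u=\min\{x+y,\ x+\varphi(x),\ y+\psi(y)\}\le p.
\]
Fix an interface column $x$ and put $c=x+\varphi(x)<p$. Then $c=\chi(x)+\psi(\chi(x))$ and $x+\chi(x)>c$. Hence
\[
\{w>c\}=(x,b_1]\times(\chi(x),b_2].
\]
Each level $c'\in(c,p)$ corresponds in the same way to an interface column in $(x,k)$.

Offering the bundle at price $c$ raises $u$ by $(w-c)_+$. By optimality,
\[
\int_c^p\mu_\eps(\{w>c'\})\,dc'\le0.
\]
So $\mu(\{w>c'\})\le0$ for some $c'\in(c,p)$. By \eqref{eq:quad}, there is $\bar x\in(x,k)$ such that $\bar y=\chi(\bar x)>\chi(x)$ satisfies
\[
H_1(\bar x)+H_2(\bar y)\le1 .
\]

We claim that $H_2(\bar y)\le2+PR_1(x)$. Under Condition 3, the bound $H_1(\bar x)<1$ implies that $H_1$ is nondecreasing on $[a_1,\bar x]$. Hence $0\le xH_1'(x)/H_1(x)=1+PR_1(x)+H_1(x)$, and
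\[
H_2(\bar y)\le1-H_1(\bar x)\le1-H_1(x)\le2+PR_1(x).
\]
If instead $f_1=f_2$, then $\bar y=\bar x$, so $H_2(\bar y)\le\frac12$. Condition 2 gives $2+PR_1\ge\frac12$. The claim holds in both cases.

The claim says that $n(x,\bar y)\le0$. The lemma follows because $n$ is nondecreasing in $y$, and strictly increasing if $\triangle>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:foc}]
First, $\varphi(x)<b_2$ for $x>a_1$. Otherwise $u$ vanishes on a segment of the top edge. Adding the menu item $(0,1,b_2-\zeta)$ then raises $u$ by $\zeta$ on this segment. It raises $u$ by at most $\zeta$ elsewhere, and only where $y>b_2-\zeta$. The gain is of order $\zeta$ and the loss is $O(\zeta^2)$, which contradicts optimality.

For $t\in(0,1]$, let $u_t\in\U$ be obtained from $u$ by replacing $\varphi$ with $\varphi+t(\hat\varphi-\varphi)$. The quotient $(u_t-u)/t$ is bounded and vanishes for $x\ge k$. On the left edge it is nonpositive, as is $\mu_\eps$, so this edge contributes a nonnegative amount.

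For $a_1<x<k$, the limit of the quotient as $t\downarrow0$ is
\begin{itemize}
\item $\varphi-\hat\varphi$ where $y-\varphi(x)$ is the strict maximum in the formula for $u$;
\item $0$ where it is not a maximum;
\item $(\varphi-\hat\varphi)_+$ at ties.
\end{itemize}
Each column has at most two ties, and none is on the top edge. On the bottom edge, a tie with $x-\psi(a_2)$ occurs for at most one $x$. So the only ties that can carry mass are the bottom points of columns with $\varphi(x)=a_2$. Such a point drops out when $\hat\varphi(x)>\varphi(x)$, and this is the correction in $\hat m$.

By \eqref{eq:col} and dominated convergence, the integral in the lemma is at most $\lim_{t\downarrow0}(R_\eps(u_t)-R_\eps(u))/t\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Take $\eps>0$. The function $n$ is nonincreasing in $x$ and nondecreasing in $y$, and $\varphi$ is nonincreasing. So $m$ is strictly decreasing on $(a_1,x_M)$. By Lemma~\ref{lem:interface}, $m<0$ on $(x_M,k)$. Hence there is $c_0\in[a_1,k]$ with $m>0$ on $(a_1,c_0)$ and $m<0$ on $(c_0,k)$.

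If $\{\varphi=a_2\}$ has positive length, then by concavity it is an interval $[a_1,x_0]$ with $x_0\le k$. Otherwise put $x_0=a_1$. Let $c=\max\{c_0,x_0\}$. Let $\ell$ be the line through the graph of $\varphi$ at $a_1$ and $c$, or the right tangent at $a_1$ if $c=a_1$. Put
\[
\hat\varphi(x)=\min\{\ell(x),\,p-x\}.
\]

By concavity, $\hat\varphi\le\varphi$ on $[a_1,c]$ and $\hat\varphi\ge\varphi$ on $[c,b_1]$. Equality holds at $a_1$ and on $[k,b_1]$. If $c=x_0$, it also holds on all of $[a_1,c]$. So Lemma~\ref{lem:foc} applies with $\hat m=m$ almost everywhere. Its integrand is positive almost everywhere on $\{\varphi\ne\hat\varphi\}$. Therefore $\varphi=\hat\varphi$.

Writing $\ell(x)=t_1-\alpha x$, we get
\[
y-\varphi(x)=\max\{\alpha x+y-t_1,\ x+y-p\}.
\]
The same argument applies to $\psi$, with the same $p$. So $u$ has the stated menu. Now let $\eps\to0$ using Lemma~\ref{lem:tie}.
\end{proof}

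\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Take $\eps=0$. Now $n(x,y)$ has the sign of $y-s_1(x)$, and $n(x,a_2+)<0$. So $\hat m$ has the sign of $\varphi-s_1$ on $(a_1,x_M)$. It is negative on $(x_M,k)$ by Lemma~\ref{lem:interface}.

The function $\varphi-s_1$ is concave, so $I=\{x\in[a_1,x_M]:\varphi(x)\ge s_1(x)\}$ is an interval. Let $\ell$ be the line extending the chord of $\varphi$ over $I$. If $I$ is a point, take a one-sided tangent there. If $I$ is empty, take any one-sided tangent. Put $\hat\varphi=\min\{\ell,p-x\}$. Then $\hat\varphi\le\varphi$ on $I$ and $\hat\varphi\ge\varphi$ off the interior of $I$, with equality on $[k,b_1]$.

The integrand in Lemma~\ref{lem:foc} is nonnegative, so $\hat\varphi=\varphi$ almost everywhere on $\{\hat m\ne0\}$. If $\varphi=s_1$ at an interior point of $I$, then the nonnegative concave function $\varphi-s_1$ vanishes on $I$. In that case $\varphi$ is affine on $I$ and again equals $\hat\varphi$. So $\varphi=\hat\varphi$, and we conclude as before.
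\end{proof}

\section{Appendix: Proofs of Section~\ref{sec:three}}\label{app:three}

Both examples have $a_1=a_2=1$. We use coordinates $x=1+\delta X$ and $y=1+\delta Y$, where $\delta$ is small given $\eta$. Implied constants do not depend on $\delta$. Densities are left unnormalized, which does not affect optimal mechanisms. We specify a candidate $u=\delta U(X,Y)$, and for $v\in\U$ we put $d=v-u$. We show that $\int d\,d\mu\le0$ on each region of $u$, and then examine equality.

A \emph{wing} is a set $W=\{X\le X_*,\ Y\ge\Phi(X)\}$ with $\frac12<X_*\le\frac{11}4$. Here $\Phi$ is continuous, $\Phi(X)=3-X/2$ for $X\le\frac12$, and $0<\Phi\le\frac{11}4$ for $X\ge\frac12$. Write $\gamma(x)=1+\delta\Phi(X)$ and $y_*=1+3\delta$. The projection $\nu$ of $\mu|_W$ to the $x$-axis has an atom $-f_1(1)S_2(y_*)$ at $x=1$ and density $f_1(x)n(x,\gamma(x))$. Call the wing \emph{balanced} if
\[
\int d\nu=\int(x-1)\,d\nu=0.
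\]
The measure $\nu$ depends only on $f_1$ for $X\le X_*$, on $f_2$ for $y\le y_*$, and on the total mass $S_2(1)$. The first lemma balances a wing by changing $f_2$ only where $Y>\frac{11}4$.

\begin{lemma}\label{lem:layer}
Suppose $f_1=1+O(\delta)$ and $0\le2+PR_1=O(1)$ for $X\le X_*$. Let $f_2^0$ be a provisional density that is $1+O(\delta)$ on $[1,y_*]$ and is a power function for $Y\ge\frac{11}4$. Prescribe a total mass $S_2(1)=\Theta(1)$, and suppose the resulting measure $\nu^0$ has $\int(x-1)\,d\nu^0<0$.

Then for small $\delta$ there are $\lambda>0$, $\sigma\in[1+\frac{11}4\delta,y_*)$ and $b_2>y_*$ such that
\[
f_2(y)=f_2^0(y)\exp\big(\lambda(y-\sigma)_+^2\big),\qquad 1\le y\le b_2,
\]
has the prescribed total mass and makes the wing balanced.
\end{lemma}

The change adds the continuous nondecreasing function $2\lambda y(y-\sigma)_+$ to the power rate.

\begin{proof}
The measure $\nu^0$ has mass $-(1+O(\delta))S_2(1)$ and first moment $O(\delta^2)$. Let $B=f_2-f_2^0\ge0$ and $\bar B=\int_1^{y_*}B$. With $S_2(1)$ held fixed, $\nu-\nu^0$ is a positive measure. It has an atom $f_1(1)\bar B$ at $x=1$ and density
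\[
f_1(x)\Big[\gamma(x)B(\gamma(x))+(2+PR_1(x))\int_1^{\gamma(x)}B\Big].
\]
It is supported on $x-1\le2(y_*-\sigma)$, where $\gamma'=-\frac12$. So its mass is $(3+O(\delta))\bar B$.

This mass is continuous in $(\lambda,\sigma)$ and increases strictly from $0$ to $\infty$ in $\lambda$. Hence a unique $\lambda(\sigma)$, continuous in $\sigma$, gives $\nu$ zero mass. For this choice, $\bar B=(\frac13+O(\delta))S_2(1)$.

As $\sigma\uparrow y_*$, the first moment of $\nu-\nu^0$ tends to zero. So the first moment of $\nu$ becomes negative.

At $\sigma=1+\frac{11}4\delta$, put $\Lambda=\lambda\delta^2/16$. Integrating over the last quarter of $[\sigma,y_*]$ gives $\bar B\ge\frac\delta{32}(e^{9\Lambda/16}-1)$. Thus $\sup_{[1,y_*]}B\le2e^\Lambda=O(\delta^{-16/9})$. The first moment of $\nu-\nu^0$ is then at least
\[
\int_1^{y_*}(y_*-y)B(y)\,dy\ \ge\ \frac{\bar B^2}{2\sup_{[1,y_*]}B}=\Omega(\delta^{16/9}).
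\]
This exceeds $O(\delta^2)$, so the first moment of $\nu$ is positive. Some intermediate $\sigma$ makes it zero.

Finally, $\int_1^{y_*}f_2=\bar B+O(\delta)<S_2(1)$, while $\int_1^\infty f_2=\infty$. This determines $b_2>y_*$.
\end{proof}

\begin{lemma}\label{lem:wing}
Let $W$ be a balanced wing on which $u_y=1$ and $\triangle>0$ almost everywhere. Suppose $u(\cdot,b_2)$ is affine on $[1,x_1]$. Suppose also that, for some $c\le x_1$, the density of $\nu$ is positive on $(1,c)$, negative on $(c,x_1)$ and zero beyond $x_1$.

Then $\int_Wd\,d\mu\le0$. Equality implies that on $W$ the function $d$ depends only on $x$, and is affine for $x\le x_1$.
\end{lemma}
\begin{proof}
On $W$, the function $d$ is nonincreasing in $y$, and $\mu$ is negative off the top edge. So $\int_Wd\,d\mu\le\int d(x,b_2)\,d\nu$, with equality only if $d$ does not depend on $y$.

Since $\nu$ has zero mass and a negative atom, $c>1$. Subtract from $d(\cdot,b_2)$ the affine function that agrees with it at $1$ and $c$. By balance, the integral is unchanged. By convexity, the remainder is nonpositive on $[1,c]$ and nonnegative on $[c,x_1]$. So the integral is nonpositive, and it is zero only if the remainder vanishes on $[1,x_1]$.
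\end{proof}

\begin{lemma}\label{lem:bundle}
Let $\nabla u=(1,1)$ on $Q=[k_1,b_1]\times[k_2,b_2]$, where $1<k_i<b_i$. Put $\theta_i=H_i(k_i)$. If $\theta_1+\theta_2=1$ and $1+PR_i+\theta_i\ge0$ on $[k_i,b_i]$, then $\int_Qd\,d\mu\le0$.
\end{lemma}
\begin{proof}
By \eqref{eq:quad}, $\mu|_Q=\rho_1\otimes f_2+f_1\otimes\rho_2$, where $\rho_i([t,b_i])=tf_i(t)-\theta_iS_i(t)$. This tail vanishes at $k_i$ and has derivative $(1+PR_i+\theta_i)f_i\ge0$, so it is nonnegative. On $Q$ the function $d$ is nonincreasing in each variable. Integration by parts finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exA}]
We may assume $\eta<\frac12$.

\emph{The mechanism.} Let $G(X)=X/2-3+\frac12(X-\frac52)_+^2$ for $X\le\frac{11}4$, continued with slope 1. Put
\[
U=\max\{0,\ Y+G(X),\ X+Y/2-3\},\qquad
\Phi(X)=\begin{cases}3-X/2,&0\le X\le2,\\ X-(X-\frac52)_+^2,&2\le X\le\frac{11}4.\end{cases}
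\]
Note that $\Phi(\frac{11}4)=\frac{43}{16}$. There are four regions.
\begin{itemize}
\item $U=0$ on the quadrilateral $N$ with vertices $(0,0)$, $(0,3)$, $(2,2)$, $(3,0)$.
\item $U=Y+G(X)$ on the wing $W_1=\{X\le\frac{11}4,\ Y\ge\Phi(X)\}$.
\item $U=X+Y/2-3$ on $W_2=\{Y\le\frac{43}{16},\ X\ge\Psi(Y)\}$. Here $\Psi(Y)=3-Y/2$ for $Y\le2$, and for $Y\ge2$ the function $\Psi$ is the inverse of $\Phi|_{[2,11/4]}$. This is a wing with the items exchanged.
\item $\nabla U=(1,1)$ on $Q=\{X\ge\frac{11}4,\ Y\ge\frac{43}{16}\}$. Let $(k_1,k_2)$ be its lowest corner in the original coordinates.
\end{itemize}

\emph{The densities.} Take $f_2^0=1$ and $S_2(1)=1/(1-\eta)$. The corresponding $H_2^0(y)=y/(S_2(1)+1-y)$ is increasing, with $H_2^0(1)=1-\eta$. Define $f_1^0$ by $f_1^0(1)=1$ and
\[
2+PR_1^0(x)=H_2^0\big(1+\delta\Phi(\hat X)\big),
\]
where $\hat X$ is the point of $[\frac52,\frac{11}4]$ nearest to $X$. This power rate is continuous, nondecreasing and at least $-1-\eta$. Choose $S_1(1)$ so that $H_1^0(k_1)=1-H_2^0(k_2)=\eta+O(\delta)$. Then $S_1(1)=1/\eta+O(\delta)$.

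For $W_1$, the density of $\nu^0$ is zero when $X>\frac52$. For $X<\frac52$ it equals $C\delta(\Phi(X)-\frac52)+O(\delta^2)$, with a constant $C>0$. Its first moment is negative for small $\delta$, because
\[
\int_0^{5/2}X\big(\Phi(X)-\tfrac52\big)\,dX<\int_0^2X\,\frac{1-X}2\,dX=-\frac13 .
\]
For $W_2$, the density of $\nu^0$ is $xf_1^0(x)-2S_1^0(x)=1-2/\eta+O(\delta)<0$. So its first moment is negative as well.

Apply Lemma~\ref{lem:layer} to $W_1$ to obtain $f_2$, and to $W_2$ to obtain $f_1$. The two applications do not interfere, since neither changes a total mass or a density below the coordinate value $\frac{11}4$. The resulting densities are $C^1$ and have the required power rates. In particular, $\triangle>0$.

\emph{Optimality.} For $W_1$, the function $n(x,\gamma(x))$ is strictly decreasing for $X\le2$. It is negative for $2<X<\frac52$ and zero beyond. For $W_2$, the corresponding function is strictly decreasing for $Y\le2$ and negative beyond. So Lemma~\ref{lem:wing} applies to both wings.

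Lemma~\ref{lem:bundle} applies to $Q$. Indeed, $\theta_1+\theta_2=1$ by construction, $PR_2\ge0$, and $PR_1\ge\theta_2-2=-1-\theta_1$ beyond $k_1$. On $N$ we have $d=v\ge0$ and $\mu\le0$. Summing over the regions gives $R(v)\le R(u)$.

\emph{Equality.} If $v$ is optimal, equality holds on every region. Then $d=0$ on $N$. On $W_2$, the function $d$ is affine in $y$ alone and vanishes along the boundary with $N$, so $d=0$ there. On $W_1$, it depends only on $x$ and vanishes along the lower boundary, which lies in $N\cup W_2$. Thus $v=u$ on $W_1$. So $v(\cdot,b_2)$ is strictly convex for $\frac52\le X\le\frac{11}4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exB}]
It suffices to obtain the lower bound $-\frac32-\frac94\eta$ for each $\eta\le\frac15$. We drop the item index.

\emph{The provisional density.} Let
\[
\kappa(X)=\begin{cases}\eta(\frac94-X),&X<\frac94,\\-10\eta,&X\ge\frac94,\end{cases}\qquad PR^0=-\tfrac32-\kappa,\qquad f^0(1)=1.
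\]
This power rate is nondecreasing, and $2+PR^0>0$. Put $k=1+\frac{11}4\delta$, and choose the total mass so that $H(k)=\frac12$. Then $S(1)=2+O(\delta)$.

Inside $V$, the density of $\mu$ is $(\kappa(X)+\kappa(Y))f(x)f(y)$. It is positive when $X,Y<\frac94$, and negative when either coordinate exceeds $\frac94$. The later use of Lemma~\ref{lem:layer} preserves these signs.

\emph{Chords of zero mass.} For $0\le D\le\frac34$ and $0\le E\le\frac12$, consider the antidiagonal segment
\[
\text{from}\quad(\tfrac94-D,\ \tfrac94-D)\quad\text{to}\quad(\tfrac94-2D-E,\ \tfrac94+E).
\]
Let $M_\delta(D,E)$ be the integral of the density of $\mu$ along it, with respect to $dY$. Splitting the integral at $Y=\frac94$ shows that $M$ is smooth in $(\delta,D,E)$. Direct integration gives
\[
M_0(D,E)=\eta\big[\tfrac12(2D+E)^2-10E\big].
\]

For small $\delta$ we have $M_\delta(D,0)\ge0>M_\delta(D,\frac12)$ and $\partial_EM_\delta<0$. So $M_\delta$ has a unique root $E=E_\delta(D)$, and $E_\delta\to E_0$ in $C^2$. With $w=2D+E_0\le2$, we find
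\[
E_0'=\frac{2w}{10-w}\le\frac12,\qquad E_0''>0.
\]
Also $M_\delta(D,0)=O(D^2)$, so $E_\delta(0)=E_\delta'(0)=0$. Hence $E_\delta''>0$ and $0\le E_\delta'<1$ for small $\delta$.

\emph{The mechanism.} Write $s=X+Y=\frac92-2D\in[3,\frac92]$. Let $\omega(s)$ be the value of $Y+X/2-3$ at the end of the zero-mass segment, so
\[
\omega(s)=\tfrac38-D+\tfrac12E_\delta(D).
\]
Then $\omega$ is strictly convex, with $0<\omega'\le\frac12$ and $\omega(3)<0<\omega(\frac92)$. Let $s_0$ be its zero, and extend $\omega$ to $\mathbb R$ by its end tangents. Let $G(X)=X/2-3$ for $X\le\frac{11}4$, continued with slope 1. Put
\[
U=\max\{0,\ \omega(X+Y),\ Y+G(X),\ X+G(Y)\}.
\]

Define $\Phi$ on $[0,\frac{11}4]$ in three pieces. Its graph follows $Y=3-X/2$ until $X+Y=s_0$. It then follows the ends of the zero-mass segments down to $(\frac94,\frac94)$, and finally follows the diagonal.

The function $Y+X/2-3$ increases along each antidiagonal away from the diagonal, and $\omega$ lies below it on the diagonal for $s\ge\frac92$. So the regions are:
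\begin{itemize}
\item the null region $N=\{s\le s_0,\ Y+X/2\le3,\ X+Y/2\le3\}$;
\item the union $C$ of the zero-mass segments with $s_0\le s\le\frac92$ and their reflections, on which $U=\omega(s)$;
\item the wing $W=\{X\le\frac{11}4,\ Y\ge\Phi(X)\}$, on which $U=Y+X/2-3$, and its reflection;
\item the quadrant $Q=\{X,Y\ge\frac{11}4\}$, on which $\nabla U=(1,1)$.
\end{itemize}

\emph{Balancing the wing.} Let $K(y)=yf(y)-S(y)/2$. For $X,Y\le\frac{11}4$, and provisionally for $Y\le3$, we have
\[
n(x,y)=K(y)+\kappa(X)S(y),\qquad K'(y)=-\kappa(Y)f(y),\qquad K(k)=0.
\]
So the density of $\nu^0$ is $2\kappa(X)+O(\delta)$. Moreover,
\[
\int_0^{11/4}X\kappa(X)\,dX=\eta\Big(\frac{243}{128}-\frac{25}2\Big)<0.
\]
Lemma~\ref{lem:layer} gives a density $f$, which we use for both items. It balances $W$ and its reflection, and it does not affect $M_\delta$. Its power rate is nondecreasing and at least $-\frac32-\frac94\eta$.

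\emph{Optimality.} By symmetry of $R$, it suffices to compare $u$ with symmetric $v$.

On $W$ we have $Y\ge\frac94$, so $\triangle>0$ almost everywhere. For $X<\frac94$, the function $\Phi$ decreases, so $n(x,\gamma(x))$ strictly decreases. For $\frac94<X<\frac{11}4$, both $K$ and $\kappa$ are negative, so $n(x,\gamma(x))<0$. Thus Lemma~\ref{lem:wing} applies. Lemma~\ref{lem:bundle} applies to $Q$ with $\theta_1=\theta_2=\frac12$.

Slice $(N\cup C)\cap\{Y\ge X\}$ into antidiagonal segments. Moving away from the diagonal along a segment, $u$ is constant, and $v$ is nondecreasing by symmetry and convexity. The measure $\mu$ is first positive and then negative, counting the negative atom on the left edge if the segment reaches it. Let $z_0$ be the point where the sign changes. The integral of $d$ over the segment is at most $d(z_0)$ times its mass, with equality only if $d$ is constant on it.

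In $C$ the mass is zero. In $N$ we have $d(z_0)\ge0$, and the mass is negative for the following reasons.
\begin{itemize}
\item For $3\le s<s_0$, the inequality $\omega(s)<0$ says that the segment extends past the end of the zero-mass segment, into the negative region.
\item For $s<3$, the atom on the left edge has size at least $\frac12$, while the positive part is $O(\delta)$.
\end{itemize}
Summing over the regions gives $R(v)\le R(u)$.

\emph{Equality.} If a symmetric $v$ is optimal, then $d=0$ on $N$. On $W$, the function $d$ is affine in $x$ alone and vanishes along the boundary with $N$, so $d=0$ there. Each segment of $C\cap\{Y\ge X\}$ ends in $W$, and $d$ is constant on it. So $d=0$ on $C$.

An arbitrary optimal $v$ agrees on the diagonal with its symmetrization, which is also optimal. Hence $v(x,x)=\delta\,\omega(2X)$ for $s_0\le2X\le\frac92$, and this function is strictly convex.
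\end{proof}

\end{document}
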